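\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}

\title{A Short Proof of Mean-field Concentration for Population Processes
with Heterogeneous Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns populations of agents who change state at rates determined
by a weighted average of their neighbors' states. Sridhar and Kar proved that,
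when the interaction matrix has bounded column sums and a small normalized
Frobenius norm, the population average follows the $N$-intertwined mean-field
approximation outside an event of exponentially small probability. We give a
short proof of their theorem. After a standard coupling with independent agents,
the error is bounded by a sum of two scalar random variables. One is controlled
by the exponential moment of a single counting process, and the other by the
bounded differences inequality. No covering argument is needed, and the prefactor
in the probability bound becomes $1$. We also show that one exponential factor in
the printed statement of the theorem has to be replaced by a policy-dependent
factor, as it is in the original proof.
\end{abstract}

\section{Introduction}

We study how closely a large network of randomly updating agents follows a
deterministic differential equation. When every agent observes the whole
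population, the fraction of agents in each state obeys Kurtz's law of large
numbers \cite{Kurtz}. Bena\"im and Weibull \cite{BW} showed that deviations from
this limit have probability exponentially small in the population size $N$. When
agents observe one another through an arbitrary matrix $W$, the population
average is in general not Markov. The natural approximation then has one equation
per agent, and is called the \emph{$N$-intertwined mean-field approximation}
(NIMFA).

The main theorem of Sridhar and Kar \cite[Section 5.3]{SK} extends exponential
concentration to this setting. Their proof applies Gr\"onwall's inequality to
linear projections of the error. The drift of each projection involves further
projections, so they construct an infinite family of matrices that is closed
under this operation and bound its covering number. For each matrix they prove a
tail bound for an average of $N$ dependent martingale norms, using Freedman's
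inequality and estimates on the drift, jumps and quadratic variation of a
regularized norm. We show that all of these steps can be avoided.

\subsection{Contributions}

\emph{A short proof of concentration around the NIMFA.} We give each agent a copy
that uses the same random clocks but responds to the NIMFA instead of its
neighbors. The copies are independent. Agents separate from their copies at a
rate bounded linearly by two quantities: the number already separated, and the
sampling error of the copies. This one inequality gives an exponential moment
bound for the number of separations in terms of the sampling error. What remains
is a function of $N$ independent paths, each of which can change it by at most
$1$. The resulting bound, Theorem \ref{thm:main}, implies that of \cite{SK}.

\emph{The form of the error threshold.} The statement printed in \cite{SK} has a
factor $e^T$ where the last display of its proof has $e^{(L+1)T}$, with $L$
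depending on the agents' policies. We take the theorem in the latter form,
because the former is false; see Proposition \ref{prop:example}.

\subsection{Further related work}

Coupling with independent particles is a classical method \cite{Sznitman}. It was
used for epidemics by Barbour and Luczak \cite{BL}, and together with bounded
differences for heterogeneous metapopulations by Barbour, McVinish and Pollett
\cite{BMP}.

Two works are closest to ours. Keliger and Horv\'ath \cite{KH} apply this coupling
to the NIMFA. They bound the \emph{expected} fraction of separated agents by the
normalized Frobenius norm, using variance estimates and Doob's inequality. Our
coupling, and the expectation bound in Lemma \ref{lem:V}, are essentially theirs.
Hodgkinson, McVinish and Pollett \cite[Section 2]{HMP} treat two-state processes
in discrete time. They also count separated agents and apply bounded differences
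to the copies, and their moment recursion gives a log-normal tail. Neither of
these estimates gives the exponential bound of \cite{SK}. The step added here is
the decomposition \eqref{eq:split}, which does give it, uniformly in time. The
calculation in Lemma \ref{lem:U} is the usual one for exponential martingales of
jump processes (see, e.g., \cite{DN}).

In a different direction, Keliger and R\'ath \cite{KR} prove variance bounds and
sharper bounds on the bias of the NIMFA when the rates are multilinear in the
states of the neighbors.

\subsection{Organization}

Sections \ref{sec:notation} and \ref{sec:model} fix the notation and the model,
and Section \ref{sec:results} states the theorem. Section \ref{sec:example} gives
the counterexample to the printed threshold; nothing later depends on it. The
theorem is proved in Section \ref{sec:proof} from two lemmas, which are proved in
Section \ref{sec:lemmas}.

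\section{Notation}
\label{sec:notation}

Write $[N]:=\{1,\dots,N\}$. Let $\cS$ be a finite set of states, $m:=|\cS|$, and
let $\Delta(\cS)\subset\reals^{\cS}$ be the set of probability vectors. Elements
of $\reals^{\cS}$ are row vectors. The maximum and Euclidean norms are
$\|\cdot\|_\infty\le\|\cdot\|_2$. Throughout, $W=[w_{ij}]$ is an $N\times N$
row-stochastic matrix whose column sums are at most $\cR$. The column sums average
to $1$, so $\cR\ge1$. For vectors $z_1,\dots,z_N\in\reals^{\cS}$ we write
\[
\overline z_i:=\sum_{j\in[N]}w_{ij}z_j,\qquad z_{av}:=\frac1N\sum_{j\in[N]}z_j .
\]

\section{Stochastic population processes and the NIMFA}
\label{sec:model}

The model is that of \cite{SK}. Agent $i\in[N]$ has a state $s_i(t)\in\cS$, which
we encode by the corresponding standard basis vector $Y_i(t)\in\reals^{\cS}$. It
moves from $\alpha$ to $\beta\ne\alpha$ at rate
$r_i\rho_i^{\alpha\beta}(\overline Y_i(t))$, where $r_i$ is its clock rate and
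the functions $\rho_i^{\alpha\beta}$ are its policy. We take the initial state to
be deterministic; for a random initial state, condition on it.

\begin{assumption}
\label{as:rho}
For all $i,\alpha,\beta$, we have $0\le r_i\le1$, and
$\rho_i^{\alpha\beta}:\Delta(\cS)\to[0,1]$ is $L_\rho$-Lipschitz with respect to
$\|\cdot\|_\infty$.
\end{assumption}

Let $Q_i(z)$ be the $m\times m$ matrix with zero row sums and off-diagonal
entries $q_i^{\alpha\beta}(z):=r_i\rho_i^{\alpha\beta}(z)$. These entries are
again $L_\rho$-Lipschitz with values in $[0,1]$. The NIMFA is the solution in
$\Delta(\cS)^N$ of
\begin{equation}
\label{eq:nimfa}
\dot y_i=y_i\,Q_i(\overline y_i),\qquad y_i(0)=Y_i(0),\qquad i\in[N].
\end{equation}

\section{Results}
\label{sec:results}

\subsection{Preliminaries}

\begin{definition}[\cite{SK}]
The \textbf{local density} of $W$ is
$\theta(W):=\big(\frac1N\sum_{i,j}w_{ij}^2\big)^{1/2}$.
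\end{definition}

Each row of $W$ sums to $1$, so $\theta(W)\ge N^{-1/2}$ by the Cauchy--Schwarz
inequality. We now state the theorem to be reproved, with the threshold reached
at the end of its proof in \cite[Section 7.2]{SK}.

\begin{theorem}[Sridhar and Kar]
\label{thm:sk}
Suppose that Assumption \ref{as:rho} holds and $r_{max}:=\max_ir_i<1$. Put
$L:=(L_\rho\cR+1)m^2$. There are constants $a_2,b_2,c_2$, depending only on
$L_\rho,m,r_{max},\cR$, such that for all $T,\epsilon>0$,
\[
\p\Big(\sup_{0\le t\le T}\|Y_{av}(t)-y_{av}(t)\|_\infty
>10\cR m\,e^{(L+1)T}\theta(W)+\epsilon\Big)
\le h(T,\epsilon)\exp\Big(-\frac{N\epsilon^2}{e^{a_2T}}\Big),
\]
where
$h(T,\epsilon):=(|\log\epsilon|\,e^{b_2T}/\epsilon)^{c_2(T+|\log\epsilon|)}$.
\end{theorem}

\subsection{Approximation by the NIMFA}

We prove the following explicit bound.

\begin{theorem}
\label{thm:main}
Suppose that Assumption \ref{as:rho} holds, and put $c:=mL_\rho\cR$. For all
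$T,\epsilon>0$,
\begin{equation}
\label{eq:main}
\p\Big(\sup_{0\le t\le T}\|Y_{av}(t)-y_{av}(t)\|_\infty
>(e^{cT}+3mT)\,\theta(W)+\epsilon\Big)
\le\exp\Big(-\frac{N\epsilon^2}{(1+32mT)\,e^{2cT}}\Big).
\end{equation}
\end{theorem}

\begin{remark}[Comparison to \cite{SK}]
Since $c\le L$, we have $e^{cT}+3mT\le4m\,e^{(L+1)T}$. Also
$1+32mT\le e^{32mT}$. Hence Theorem \ref{thm:main} implies Theorem \ref{thm:sk}
for every $N$, $T$ and $\epsilon$, with $a_2=2c+32m$ and with $h\equiv1$ (that
is, $c_2=0$).
\end{remark}

\section{Choosing the right threshold}
\label{sec:example}

The statement in \cite[Section 5.3]{SK} has $e^T$ in place of $e^{(L+1)T}$. That
version follows from Theorem \ref{thm:main} whenever $e^{cT}\le7\cR m\,e^T$, and
in particular when $c\le1$. It does not hold in general.

\begin{proposition}
\label{prop:example}
Theorem \ref{thm:sk} is false if $e^{(L+1)T}$ is replaced by $e^T$, even when all
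agents use one fixed policy.
\end{proposition}

\begin{proof}
Let $\cS=\{0,1\}$, $r_i=1/2$ and $g(x):=\min\{9x,1\}$. Set
$\rho_i^{\alpha1}(z)=g(z^1)$ and $\rho_i^{\alpha0}(z)=1-g(z^1)$. Split $N=nd$
agents into $n$ blocks of size $d>9$, with $w_{ij}=1/d$ within a block and
$w_{ij}=0$ otherwise. Then $\cR=1$ and $\theta(W)=d^{-1/2}$. Start with exactly
one agent of each block in state $1$, and let $T:=\frac14\log d+10$.

In the NIMFA, every block average of the $y_i^1$ equals $x:=y_{av}^1$, where
$\dot x=(g(x)-x)/2$ and $x(0)=1/d$. Thus $\dot x=4x$ until $x$ reaches $1/9$,
which happens before time $\frac14\log d$. Afterwards $\dot x=(1-x)/2$, so
$x(T)\ge1-e^{-5}>0.99$.

In a block of the stochastic process, the agent in state $1$ initially switches
at rate $(1-9/d)/2$, and the others at total rate $9(d-1)/(2d)$. The probability
that this agent switches first, and before time $T$, tends to $1/10$ as
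$d\to\infty$. On that event the block stays in state $0$ forever. Fix $d$ so
large that this probability is at least $0.09$ and that
$10\cR m\,e^T\theta(W)=20e^{10}d^{-1/4}\le0.01$.

The blocks are independent and identically distributed, so
$\p(Y_{av}^1(T)\le0.92)\to1$ as $n\to\infty$. For $\epsilon=0.05$, the left side
of the claimed inequality therefore tends to $1$, while the right side tends
to $0$.
\end{proof}

\section{Concentration for general processes: Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\emph{The coupling.} For each $i\in[N]$ and $\beta\in\cS$, take an independent
Poisson point process of unit intensity on $(0,\infty)\times[0,1]$. These drive
both $Y_i$ and a copy $Z_i$ with $Z_i(0)=Y_i(0)$. At a point $(t,u)$ of the
process indexed by $(i,\beta)$:
\begin{itemize}
\item $Y_i$ moves to $\beta$ if it is in a state $\alpha\ne\beta$ and
$u\le q_i^{\alpha\beta}(\overline Y_i(t-))$;
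\item $Z_i$ moves to $\beta$ if it is in a state $\alpha\ne\beta$ and
$u\le q_i^{\alpha\beta}(\overline y_i(t))$.
\end{itemize}
Then $(Y_i)_{i\in[N]}$ is the population process. Since $\overline y_i$ is
deterministic, the $Z_i$ are independent Markov chains with generators
$A_i(t):=Q_i(\overline y_i(t))$. Both $\E Z_i(t)$ and $y_i(t)$ solve the linear
equation $\dot p=pA_i(t)$ with the same initial value, so $\E Z_i(t)=y_i(t)$. We
measure the local and global sampling errors of the copies by
\[
G(t):=\frac1{\cR}\sum_{i\in[N]}\|\overline Z_i(t)-\overline y_i(t)\|_\infty,
\qquad
H(t):=\sum_{i\in[N]}\big(Z_i(t)-y_i(t)\big).
\]

\emph{The rate of separation.} Call agent $i$ \emph{separated} at time $t$ if
$Y_i(s)\ne Z_i(s)$ for some $s\le t$, and let $D(t)$ be the number of separated
agents. An agent not yet separated is in the same state as its copy, and it
separates exactly when a mark $u$ falls between their two thresholds. Hence $D$
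is a counting process with intensity
\[
\kappa(t)=\sum_{i\text{ not separated}}\ \sum_{\beta\ne s_i(t)}
\big|q_i^{s_i(t)\beta}(\overline Y_i(t))-q_i^{s_i(t)\beta}(\overline y_i(t))\big|
\le mN.
\]
The bound on column sums gives
$\sum_i\|\overline Y_i-\overline Z_i\|_\infty
\le\sum_{i,j}w_{ij}\|Y_j-Z_j\|_\infty\le\cR D$. By the Lipschitz condition and
the triangle inequality,
\begin{equation}
\label{eq:rate}
\kappa(t)\le mL_\rho\sum_{i\in[N]}\|\overline Y_i(t)-\overline y_i(t)\|_\infty
\le c\,\big(D(t)+G(t)\big).
\end{equation}

\emph{The decomposition.} For $t\le T$ we have
$N\|Y_{av}(t)-y_{av}(t)\|_\infty\le D(T)+\|H(t)\|_\infty$. To offset the two terms
in \eqref{eq:rate}, we discount $D$ at rate $c$ and subtract an integral of $G$,
which we add back to the term involving $H$. That is, we define
\begin{align*}
U(t)&:=e^{-ct}D(t)-\int_0^t ce^{-cs}G(s)\,ds,\\
V&:=e^{-cT}\sup_{0\le t\le T}\|H(t)\|_\infty+\int_0^T ce^{-cs}G(s)\,ds,
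\end{align*}
so that
\begin{equation}
\label{eq:split}
Ne^{-cT}\sup_{0\le t\le T}\|Y_{av}(t)-y_{av}(t)\|_\infty\le U(T)+V .
\end{equation}
By \eqref{eq:rate}, $U$ has nonpositive drift, while $V$ depends only on the
independent copies. These two facts lead to the following lemmas.

\begin{lemma}
\label{lem:U}
For $0\le\lambda\le4$, we have $\E e^{\lambda U(T)}\le e^{4mTN\lambda^2}$.
\end{lemma}

\begin{lemma}
\label{lem:V}
For $\lambda\ge0$, we have $\E e^{\lambda(V-\E V)}\le e^{N\lambda^2/8}$.
Moreover, $\E V\le(1+3mTe^{-cT})\,N\theta(W)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The error never exceeds $1$, so we may assume $\epsilon\le1$. Put
$\delta:=\epsilon e^{-cT}$ and $K:=1+32mT$. By \eqref{eq:split} and the bound on
$\E V$, the event in \eqref{eq:main} implies $U(T)+V-\E V>N\delta$. By the Markov
and Cauchy--Schwarz inequalities and the two lemmas, for $0\le\lambda\le4$ this
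has probability at most
\[
e^{-\lambda N\delta/2}
\Big(\E e^{\lambda U(T)}\cdot\E e^{\lambda(V-\E V)}\Big)^{1/2}
\le\exp\Big(-\frac{\lambda N\delta}{2}+\frac{KN\lambda^2}{16}\Big).
\]
Taking $\lambda=4\delta/K\le4$ gives $\exp(-N\delta^2/K)$, as required.
\end{proof}

\section{Exponential moment bounds: Proofs of Lemmas \ref{lem:U} and \ref{lem:V}}
\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:U}]
Put $\mu_s:=\lambda e^{-cs}\in[0,\lambda]$. The bounded process $\lambda U$
starts at $0$ and jumps by $\mu_s$ when $D$ jumps at time $s$. Between jumps it
has slope $-\mu_sc\,(D(s)+G(s))$, which is at most $-\mu_s\kappa(s)$ by
\eqref{eq:rate}. Therefore
\[
e^{\lambda U(t)}\le1+\int_0^te^{\lambda U(s-)}(e^{\mu_s}-1)\,dD(s)
-\int_0^te^{\lambda U(s)}\mu_s\,\kappa(s)\,ds .
\]
Taking expectations replaces $dD(s)$ by $\kappa(s)\,ds$. For $0<\mu\le4$ we have
$(e^\mu-1-\mu)/\mu^2\le(e^4-5)/16<4$, since this ratio is increasing in $\mu$.
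Using also $\kappa\le mN$, we obtain
\[
\E e^{\lambda U(t)}
\le1+\int_0^t(e^{\mu_s}-1-\mu_s)\,\E\big[\kappa(s)e^{\lambda U(s)}\big]\,ds
\le1+4mN\lambda^2\int_0^t\E e^{\lambda U(s)}\,ds .
\]
Gr\"onwall's inequality completes the proof.
\end{proof}

For the second lemma we use two textbook inequalities. The \emph{bounded
differences inequality} (\cite{McD}; see \cite[Theorem 6.2 and its proof]{BLM})
concerns a measurable function $F$ of $N$ independent random elements. If changing
any one argument changes $F$ by at most $1$, then
$\E e^{\lambda(F-\E F)}\le e^{N\lambda^2/8}$ for all $\lambda\ge0$. \emph{Doob's
inequality} states that $\E\sup_{t\le T}\|M(t)\|_2^2\le4\,\E\|M(T)\|_2^2$ for a
right-continuous square-integrable martingale $M$ in $\reals^{\cS}$.

\begin{proof}[Proof of Lemma \ref{lem:V}]
The variable $V$ is a function of the independent paths $Z_1,\dots,Z_N$.
Replacing the whole path $Z_j$ changes each $\|H(t)\|_\infty$ by at most $1$, and
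each $G(t)$ by at most $\sum_iw_{ij}/\cR\le1$. It thus changes $V$ by at most
$e^{-cT}+\int_0^Tce^{-cs}ds=1$, which proves the first claim.

We turn to $\E V$. The vectors $Z_j(t)-y_j(t)$ are independent and centered, with
$\E\|Z_j(t)-y_j(t)\|_2^2\le\E\|Z_j(t)\|_2^2=1$. Adding variances and applying the
Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:G}
\E G(t)\le\sum_{i\in[N]}\Big(\sum_{j\in[N]}w_{ij}^2\Big)^{1/2}\le N\theta(W).
\end{equation}
Since $Z_i$ has generator $A_i$ and $\dot y_i=y_iA_i$, we can write
\[
H(t)=M(t)+\int_0^t\sum_{i\in[N]}\big(Z_i(s)-y_i(s)\big)A_i(s)\,ds,
\]
where the martingale $M$ is the compensated sum of the jumps of the $Z_i$. These
jumps have squared Euclidean length $2$ and total rate at most $mN$, so
$\E\|M(T)\|_2^2\le2mNT$. The integrand is again a sum of independent centered
vectors. Each $Z_iA_i$ is a row of $A_i$, so
$\|Z_iA_i\|_2^2\le(m-1)^2+(m-1)\le m^2$, and the integrand has expected norm at
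most $m\sqrt N$. By Doob's inequality,
\begin{equation}
\label{eq:H}
\E\sup_{0\le t\le T}\|H(t)\|_\infty\le\big(2\sqrt{2mT}+mT\big)\sqrt N
\le(1+3mT)\,N\theta(W),
\end{equation}
where the last step uses $2\sqrt x\le1+x$ and $\theta(W)\ge N^{-1/2}$. Inserting
\eqref{eq:G} and \eqref{eq:H} into the definition of $V$ gives
\[
\E V\le\big(e^{-cT}(1+3mT)+1-e^{-cT}\big)N\theta(W)
=(1+3mTe^{-cT})\,N\theta(W).\qedhere
\]
\end{proof}

\section{Conclusion}

We derived exponential concentration around the NIMFA from a single bound,
\eqref{eq:rate}, on the rate at which agents separate from independent copies.
The proof shows the distinct roles of the two hypotheses on $W$. The column sums
limit the influence of any one agent and so determine the tail, while the local
density enters only through the mean of $V$.

\end{document}
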